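\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{On the supports of correlated equilibria of games with many players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many strategy profiles a correlated equilibrium must use in a game with $n$ players and $m$ strategies per player. We prove that every such game has an $\varepsilon$-correlated equilibrium supported on $O(\log n/\varepsilon^2)+((\log m)/\varepsilon)^{O(1/\varepsilon)}$ profiles, and that the first term is optimal. Thus the bound of order $\log m\cdot\log(mn)$ of Babichenko, Barman, and Peretz (2013), whose tightness they asked about, is not tight. For exact correlated equilibria, we show that the worst case is precisely $nm(m-1)$ whenever $n\ge4$ and $n(m-1)$ is even.
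\end{abstract}
\maketitle

\section{Introduction}

A correlated equilibrium, in the sense of Aumann \cite{Aum}, is a lottery over strategy profiles such that no player who is told only their own strategy gains by replacing it. In an $\varepsilon$-correlated equilibrium, gains of at most $\varepsilon$ are tolerated. A game with $n$ players and $m$ strategies per player has $m^n$ profiles, but the lottery needs very few of them. Let $\sigma(n,m,\varepsilon)$ be the least number such that every such game with payoffs in $[0,1]$ has an $\varepsilon$-correlated equilibrium with support of at most this size. No learning process can guarantee that its empirical distribution of play is such an equilibrium in fewer rounds. Babichenko, Barman, and Peretz \cite{BBP13,BBP17} proved the two bounds
\begin{equation}\label{eq:BBP}
\sigma(n,m,\varepsilon)=O\Big(\frac{\log m\cdot\log(mn/\varepsilon)}{\varepsilon^4}\Big),
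\qquad
\sigma(n,m,\varepsilon)=O\Big(\frac{m\log m+\log n}{\varepsilon^2}\Big).
\end{equation}

In \cite[Section 5]{BBP13}, they ask whether the first bound is tight. For small fixed $\varepsilon$, this has been confirmed in each parameter separately. Arieli and Babichenko \cite[Theorem 4]{AB} showed that order $\log n$ is needed when $m=2$. Soleymani, Jaillet, Farina, and Rafiey \cite{SJFR} recently showed that order $\log^2m/\varepsilon^4$ is needed when $n=2$. This leaves open whether the product $\log m\cdot\log n$ is needed when both parameters grow. We prove that it is not.

\begin{theorem}[Theorem~\ref{thm:Main}]
There is an absolute constant $C$ such that for all $n,m\ge2$ and $0<\varepsilon<1/4$,
\[
\sigma(n,m,\varepsilon)\le\frac{16\log n}{\varepsilon^2}+\Big(\frac{\log m}{\varepsilon}\Big)^{C/\varepsilon}.
\]
Moreover, $\sigma(n,m,\varepsilon)=\Theta(\log n/\varepsilon^2)$, with absolute constants, whenever $\log n\ge((\log m)/\varepsilon)^{C/\varepsilon}$.
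\end{theorem}

For fixed $\varepsilon$, the bounds \eqref{eq:BBP} give the optimal order $\log n$ only for $m=O(\log n/\log\log n)$. Our theorem extends this range to $m\le\exp((\log n)^{\gamma})$, where $\gamma>0$ depends on $\varepsilon$. It does not determine $\sigma$ for all pairs $(n,m)$. In particular, we do not know whether $O(\log n+\log^2m)$ profiles always suffice.

The first bound in \eqref{eq:BBP} is obtained by sampling from an approximate Nash equilibrium in which each player uses $O(\log(mn))$ strategies. For Nash equilibria, the dependence of this number on $n$ cannot be improved (Example~\ref{ex:Nash}). We show that correlation does improve it (Theorem~\ref{thm:Width}). Our proof uses the telescoping of regrets across nested time scales that was introduced for swap regret by Peng and Rubinstein \cite{PR} and by Dagan, Daskalakis, Fishelson, and Golowich \cite{DDFG}. It also borrows the multiplicative update of a hypothesis from Hardt and Rothblum \cite{HR}, and the idea of limiting access to a sample in order to reuse it from adaptive data analysis \cite{DFHPRR}. The lower bound refines the game of \cite{AB}. A lower bound of order $\log n/(\varepsilon^2\log(1/\varepsilon))$ for uniform distributions on multisets appears in \cite[Appendix E]{Bal}.

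For exact equilibria, Germano and Lugosi \cite{GL} proved that $\sigma(n,m,0)\le nm(m-1)+1$. The examples in \cite[Appendix A]{BBP13} again treat the parameters separately: they need $m^2$ profiles for two players, and $n/2$ profiles for two strategies. Here the two costs do multiply, and we determine the exact value.

\begin{theorem}[Theorem~\ref{thm:Exact}]
For all $n,m\ge2$ we have $\sigma(n,m,0)\le nm(m-1)$. Equality holds if $n\ge4$ and $n(m-1)$ is even.
\end{theorem}

\section{Preliminaries}

Let $n,m\ge2$, write $[m]:=\{1,\dots,m\}$, and let $A:=[m]^n$ be the set of profiles. A \emph{game} consists of payoff functions $u_i:A\to[0,1]$ for $i\in[n]$. We write $\Delta(X)$ for the set of probability distributions on a finite set $X$, and $\langle q,f\rangle:=\sum_{s\in X}q(s)f(s)$. Logarithms are natural.

\begin{definition}
A distribution $p\in\Delta(A)$ is an \emph{$\varepsilon$-correlated equilibrium} if
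\[
\sum_{a\in A}p(a)\big(u_i(\phi(a_i),a_{-i})-u_i(a)\big)\le\varepsilon
\]
for all $i\in[n]$ and all maps $\phi:[m]\to[m]$. The \emph{width} of $p$ is the largest number of strategies that a single player uses with positive probability.
\end{definition}

\begin{remark}\label{re:Monotone}
The number $\sigma(n,m,\varepsilon)$ is nondecreasing in $n$ and $m$. Indeed, we can add players who affect no payoff, and we can add copies of strategies. An $\varepsilon$-correlated equilibrium of the larger game projects to one of the original game, and the support does not grow.
\end{remark}

Small width yields small support by the following argument from the proof of \cite[Theorem 2]{BBP13}.

\begin{lemma}\label{lem:Sampling}
A game with an $(\varepsilon/2)$-correlated equilibrium of width at most $K$ has an $\varepsilon$-correlated equilibrium with support of size at most $T:=\lfloor8(K\log m+\log n)/\varepsilon^2\rfloor+1$.
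\end{lemma}
\begin{proof}
Take the empirical distribution of $T$ independent profiles drawn from the given equilibrium. Only the restriction of $\phi$ to the strategies in use matters, so there are at most $nm^K$ constraints. By Hoeffding's inequality, each fails with probability at most $\exp(-T\varepsilon^2/8)<1/(nm^K)$.
\end{proof}

We use two more facts from \cite{Hoe}. First, if a random variable $Z$ takes values in an interval of length $w$, then
\begin{equation}\label{eq:Hoeffding}
\log\EE e^Z\le\EE Z+w^2/8.
\end{equation}
Second, if $Z$ is the sum of $k$ numbers drawn from a finite list without replacement, then $\EE e^Z$ is at most its value for drawing with replacement \cite[Theorem 4]{Hoe}. The next lemma is a variant of the concentration inequality for products of empirical distributions in \cite{BBP17}. Its proof is Hoeffding's averaging argument for $U$-statistics.

\begin{lemma}\label{lem:Product}
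Let $x=x_1\otimes\dots\otimes x_n\in\Delta(A)$. Independently for each $i$, draw $k$ strategies, either independently from $x_i$, or without replacement from a list with empirical distribution $x_i$. Let $y_i$ be their empirical distribution, and let $y:=y_1\otimes\dots\otimes y_n$. Then for every $f:A\to\RR$,
\[
\EE\exp(k\langle y,f\rangle)\le\langle x,e^f\rangle^k .
\]
If $|f|\le1/\delta$, then $|\langle y-x,f\rangle|>\delta$ with probability at most $2\exp(-k\delta^4/2)$.
\end{lemma}
\begin{proof}
When the draws of the other players are fixed, $k\langle y,f\rangle$ is a sum over the draws of player $i$. So we may pass to independent draws, one player at a time. Now permute the draws of each player independently and uniformly, and let $s^t$ be the profile of the $t$-th draws. Then $k\langle y,f\rangle$ is the average of $\sum_tf(s^t)$ over the permutations. For fixed permutations, $s^1,\dots,s^k$ are independent with law $x$, so Jensen's inequality gives the first claim. For the second, apply the first to $\pm\delta^3f$, and use \eqref{eq:Hoeffding} and Markov's inequality.
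\end{proof}

We also need the standard estimate for exponential weights.

\begin{lemma}\label{lem:Weights}
Let $q^1\in\Delta(X)$ have full support, let $\eta>0$, and let $f^1,\dots,f^T:X\to\RR$ take values in an interval of length $w$. Let $q^{t+1}\in\Delta(X)$ be proportional to $q^te^{\eta f^t}$. Then, pointwise on $X$,
\[
\frac1T\sum_{t=1}^T\big(f^t-\langle q^t,f^t\rangle\big)\le\frac1{\eta T}\log\frac{q^{T+1}}{q^1}+\frac{\eta w^2}8 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Hoeffding}, we have $\log(q^{t+1}/q^t)\ge\eta(f^t-\langle q^t,f^t\rangle)-\eta^2w^2/8$. Sum over $t$.
\end{proof}

Our main result is the following. Its upper bound is deduced from a bound on the width, Theorem~\ref{thm:Width}.

\begin{theorem}\label{thm:Main}
There is an absolute constant $C$ such that for all $n,m\ge2$ and $0<\varepsilon<1/4$,
\[
\sigma(n,m,\varepsilon)\le\frac{16\log n}{\varepsilon^2}+\Big(\frac{\log m}{\varepsilon}\Big)^{C/\varepsilon}.
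\]
If $\log n\ge\varepsilon^{-2}$, then $\sigma(n,m,\varepsilon)\ge\log n/(384\varepsilon^2)$.
\end{theorem}

\section{Proof of the main theorem}

Fix integers $D\ge2$ and $g\ge\max\{D,\log m\}$, and set $\delta:=1/D$. We will recommend $D$ strategies to each player, who then follows one of them at random. These $D$ recommendations are constructed one at a time.

\begin{definition}
Let $0\le j\le D$, and write elements of $A^j$ as $a=(a^1,\dots,a^j)$. A \emph{$j$-layered game} consists of functions $u_i:[m]\times A^j\to[0,1]$ such that $u_i(b,a)$ does not depend on $a^1_i,\dots,a^j_i$. A \emph{deviation} $\phi$ consists of maps $\phi_1,\dots,\phi_j:[m]\to[m]$ and a strategy $b\in[m]$. We set
\begin{equation}\label{eq:Loss}
\ell_i^\phi(a):=\sum_{h=1}^j\Big(u_i(\phi_h(a_i^h),a)-u_i(a_i^h,a)\Big)+u_i(b,a)-1\ \in[-j-1,j].
\end{equation}
The \emph{loss} of player $i$ at $p\in\Delta(A^j)$ is $L_i(p):=\max_\phi\langle p,\ell_i^\phi\rangle$. We say that $p$ has \emph{width} at most $K$ if each coordinate $a_i^h$ takes at most $K$ values under $p$.
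\end{definition}

\begin{definition}
For an integer $K\ge1$, let $\mathcal P(j,K)$ be the following statement. For every $j$-layered game, there is a random element $p$ of $\Delta(A^j)$, with finitely many possible values, all of width at most $K$, such that
\[
\EE\exp\big(gK(L_i(p)-14j\delta)\big)\le1\quad\text{for all }i\in[n].
\]
\end{definition}

The point is the factor $g$ in the exponent: it allows a union bound over the players when $K$ is only $(\log n)/g$. The statement $\mathcal P(0,K)$ holds for every $K$, because losses in a $0$-layered game are nonpositive.

\begin{proposition}\label{prop:Step}
Let $j<D$ and $N:=2Dg^{68}$. Then $\mathcal P(j,K)$ implies $\mathcal P(j+1,NK)$.
\end{proposition}

In the proof, the new layer is played from short random lists of strategies. The old layers must respond to these lists. We compute their response in many separate runs, each of which sees only a small part of the lists. The same lists then serve in all runs, and this produces the factor $g$.

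Assume $\mathcal P(j,K)$ and fix a $(j+1)$-layered game. We use the parameters
\[
B:=g^3,\quad Q:=2g^{40},\quad R:=g^{11},\quad S:=g^{14},\quad d:=g^{40}K,\quad k:=RSd,\quad\Lambda:=g^8k,
\]
which are not optimized. Note that $N=BDQRS$ and $NK=2BDk$.

Write elements of $A^{j+1}$ as $(s,a)$, where $s\in A$ is the new layer and $a\in A^j$. For fixed $s$, the functions $u_i(b,s,a)$ form a $j$-layered game. We denote its functions \eqref{eq:Loss} by $\ell_i^\phi(s,a)$. They take values in $[-D,D]$. For $q\in\Delta(A)$ and $p\in\Delta(A^j)$, define
\[
L_i(q,p):=\max_\phi\langle q\otimes p,\ell_i^\phi\rangle,
\qquad
V_i(q,p):=\big(\langle q\otimes p,u_i(b,\cdot,\cdot)\rangle\big)_{b\in[m]}\in[0,1]^m .
\]
The next lemma is the telescoping step of \cite{PR,DDFG} in our notation.

\begin{lemma}\label{lem:Telescope}
Consider a finite sequence of pairs $(y,p)$, where $y\in\Delta(A)$ is a product distribution and $p\in\Delta(A^j)$. Let $\avg$ denote the average over this sequence, and let $P:=\avg(y\otimes p)$. Then
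\[
L_i(P)\le\avg L_i(y,p)+\max_{b\in[m]}\avg\big(V_i(y,p)_b-\langle y_i,V_i(y,p)\rangle\big).
\]
\end{lemma}
\begin{proof}
Fix a deviation in the $(j+1)$-layered game, with strategy $b$. Fix one pair and write $V=V_i(y,p)$. Under $y\otimes p$, the coordinate $s_i$ is independent of $(s_{-i},a)$. So the new layer contributes at most $\max V-\langle y_i,V\rangle$ to the expectation of \eqref{eq:Loss}. By the definition of $L_i(y,p)$, the old layers contribute at most $L_i(y,p)+1-\max V$. The remaining term is $V_b-1$. Add these up and average.
\end{proof}

Given distributions $q_1,\dots,q_n\in\Delta(A)$, which we call \emph{beliefs}, the functions $(b,a)\mapsto\sum_sq_i(s)u_i(b,s,a)$ form a $j$-layered game with losses $L_i(q_i,p)$. For each such game, fix a random $p$ as in $\mathcal P(j,K)$. To \emph{solve} the beliefs means to draw this $p$, using fresh randomness.

\begin{definition}
Let $x\in\Delta(A)$ be a product distribution with full support. A \emph{trial} at $x$ is the following experiment.

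Each player $i$ independently draws a \emph{seed} $\omega_i$. It consists of a list of $2k$ independent strategies with law $x_i$, and of $Q$ independent uniform permutations of $[2k]$. There are $Q$ \emph{rounds}. In round $\rho$, each player orders their list by their $\rho$-th permutation and cuts the first half into $RS$ blocks of length $d$, indexed by $(r,t)\in[R]\times[S]$. Let $z^{r,t}\in\Delta(A)$ be the product of the empirical distributions of the players' blocks $(r,t)$. Let $y\in\Delta(A)$ be the product of the empirical distributions of the second halves.

Each round has $R$ \emph{runs}, and each run has $S$ \emph{stages}. Run $r$ starts with the beliefs $q_i^1:=x$. In stage $t$:
\begin{enumerate}
\item solve the beliefs $q_1^t,\dots,q_n^t$, and call the result $p^t$;
\item for each $i$, let $\phi$ be the first deviation, in a fixed order, that attains $L_i(z^{r,t},p^t)$, and set $f_i^t(s):=\langle p^t,\ell_i^\phi(s,\cdot)\rangle$;
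\item let $q_i^{t+1}$ be proportional to $q_i^t\exp(\delta^3f_i^t)$.
\end{enumerate}
The \emph{output} of the stage is the pair $(y,p^t)$.
\end{definition}

Run $r$ depends only on the blocks $(r,1),\dots,(r,S)$ of its round and on its own fresh randomness. In the next two lemmas, $\avg$ is the average over the $QRS$ stages of a trial. We first show that losses under the beliefs control the true losses.

\begin{lemma}\label{lem:Beliefs}
For each player $i$, with probability at least $1-2e^{-\Lambda}$,
\[
\avg\big(L_i(y,p^t)-L_i(q_i^t,p^t)\big)\le9\delta .
\]
\end{lemma}
\begin{proof}
For each stage, let $E^t:=\max_\phi|\langle(y-z^{r,t})\otimes p^t,\ell_i^\phi\rangle|\le2D$. Then
\[
L_i(y,p^t)\le\langle z^{r,t},f_i^t\rangle+E^t\le\langle y,f_i^t\rangle+2E^t
\quad\text{and}\quad
L_i(q_i^t,p^t)\ge\langle q_i^t,f_i^t\rangle .
\]
It therefore suffices to show that each of the two inequalities
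\[
\avg\langle y-q_i^t,f_i^t\rangle\le\delta,\qquad\avg E^t\le4\delta
\]
fails with probability at most $e^{-\Lambda}$.

For the first, fix a run. Lemma~\ref{lem:Weights} gives
\[
\frac1S\sum_{t=1}^S\langle y-q_i^t,f_i^t\rangle\le\frac{H}{\delta^3S}+\frac\delta2,
\qquad H:=\Big\langle y,\log\frac{q_i^{S+1}}x\Big\rangle .
\]
The second halves of the permuted lists are independent samples from $x$, independent of the run. Hence $\EE e^{kH}\le1$ by Lemma~\ref{lem:Product}. So $H>S\delta^4/2$ has probability at most $\exp(-kS\delta^4/2)\le e^{-2\Lambda}$. There are $QR\le e^\Lambda$ runs, and a union bound applies.

For the second, condition on the lists, but not on the permutations. Fix a stage $t$ of a run $r$. Condition further on the list positions in the blocks $(r,1),\dots,(r,t-1)$ of this round, and on $p^1,\dots,p^t$. Then the block $(r,t)$ of a player is a sample without replacement from the rest of their list, and so is the second half. These samples are independent across players. Since $p^t$ has width at most $K$, there are at most $m^{jK+1}\le m^{DK}$ distinct functions $s\mapsto\langle p^t,\ell_i^\phi(s,\cdot)\rangle$. Applying Lemma~\ref{lem:Product} to both samples, we find that $E^t>2\delta$ has probability at most $4m^{DK}\exp(-d\delta^4/2)$.

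Call a round inaccurate if $E^t>2\delta$ in one of its stages. Given the lists, the rounds are independent, and each is inaccurate with probability at most
\[
\pi:=4RSm^{DK}\exp(-d\delta^4/2)\le2^{-D^2}\exp(-d\delta^4/4).
\]
Here we used $\log(4RS)+DK\log m+D^2\le27g+g^2K+g^2\le g^{34}K\le d\delta^4/4$. The probability that at least $\delta^2Q$ rounds are inaccurate is thus at most
\[
2^Q\pi^{\delta^2Q}\le\exp(-Qd\delta^6/4)\le\exp(-g^{33}d)=e^{-\Lambda}.
\]
Otherwise, $\avg E^t\le2\delta+2D\delta^2=4\delta$.
\end{proof}

Next we bound what a player loses by playing $y_i$ instead of $x_i$. The player's own list is too short for this to be small with probability $1-e^{-\Lambda}$. However, this probability is reached once we exclude a set of seeds that is fixed in advance.

\begin{lemma}\label{lem:Good}
For each player $i$, there is a set of seeds, called \emph{good}, of probability at least $1-\delta$, such that
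\[
\Pr\Big[\omega_i\text{ is good and }\avg\langle x_i-y_i,V_i(y,p^t)\rangle>\delta\Big]\le e^{-\Lambda}.
\]
\end{lemma}
\begin{proof}
For run $r$ of round $\rho$ and $s\in A$, define
\[
v(s):=\Big(\frac1S\sum_{t=1}^S\langle p^t,u_i(b,s,\cdot)\rangle\Big)_{b\in[m]},
\qquad W_{\rho,r}(s):=\langle x_i-y_i,v(s)\rangle .
\]
Neither depends on $s_i$. Let $s$ have law $x$ and be independent of the trial, and set $\theta:=4k\delta$. The distribution $y_i$ comes from $k$ independent draws from $x_i$ that are independent of $v(s)\in[0,1]^m$. So \eqref{eq:Hoeffding} gives $\EE\exp(\theta W_{\rho,r}(s))\le\exp(\theta^2/(8k))=\exp(2k\delta^2)$. Call $\omega_i$ good if
\[
\EE\big[\exp(\theta W_{\rho,r}(s))\mid\omega_i\big]\le\exp(3k\delta^2)\quad\text{for all }\rho,r .
\]
By Markov's inequality, this fails with probability at most $QR\exp(-k\delta^2)\le\delta$.

Now condition on a good seed $\omega_i$, fix a round $\rho$, and set $Z_\rho:=\sum_{r=1}^R\langle y,W_{\rho,r}\rangle$. For each player other than $i$, choose a uniformly random sequence of $R$ distinct positions in the second half, independently across players. Let $s^r$ be the profile of the entries at the $r$-th chosen positions. Then $Z_\rho$ is the average of $\sum_rW_{\rho,r}(s^r)$ over these choices. For fixed choices, the $R$ summands depend on disjoint sets of entries of the other players' permuted lists, and on separate fresh randomness. They are therefore independent, and the $r$-th has the conditional law of $W_{\rho,r}(s)$. By Jensen's inequality,
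\[
\EE\big[e^{\theta Z_\rho}\mid\omega_i\big]\le\exp(3Rk\delta^2),
\quad\text{so}\quad
\Pr[Z_\rho>R\delta\mid\omega_i]\le\exp(-Rk\delta^2)\le e^{-2\Lambda}.
\]
The average in the statement equals $\sum_\rho Z_\rho/(QR)$, and $Q\le e^\Lambda$.
\end{proof}

We cannot simply condition all seeds to be good, since both lemmas rely on the law of the seeds. Instead, we couple several trials.

\begin{proof}[Proof of Proposition~\ref{prop:Step}]
The construction has $B$ \emph{phases}. Phase $\beta$ consists of $D$ trials at a product distribution $x^\beta$, where $x^1$ is uniform.

The $D$ seeds of player $i$ in a phase are drawn as follows. Let $\alpha\le1/D$ be the probability that a seed is not good. Select no trial with probability $1-D\alpha$, and otherwise select one trial uniformly. In the selected trial, draw the seed conditioned on not being good. In the other trials, draw it conditioned on being good. Do this independently for all players. Then every single trial has the law of a trial at $x^\beta$, and each player has at most one seed that is not good.

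Let $\bar V_i^\beta$ be the average of $V_i(y,p)$ over the outputs of phase $\beta$. Let $x_i^{\beta+1}$ be proportional to $x_i^\beta\exp(\delta\bar V_i^\beta)$.

From now on, $\avg$ denotes the average over all $N=BDQRS$ stages, and we set $P:=\avg(y\otimes p)$. In the old layers, each coordinate takes at most $NK$ values. In the new layer, each takes at most $BD\cdot2k=NK$ values. So $P$ has width at most $NK$.

Fix a player $i$, and let $\lambda:=\avg L_i(q_i,p)$ be the average loss under the beliefs. Apply Lemmas~\ref{lem:Beliefs} and~\ref{lem:Good} to each trial, conditionally on the earlier phases. Outside an event $\mathcal B$ of probability at most $3BDe^{-\Lambda}$, we obtain
\[
\avg L_i(y,p)\le\lambda+9\delta,
\qquad
\avg\langle x_i^\beta-y_i,V_i(y,p)\rangle\le2\delta .
\]
The second estimate uses that the trials without a good seed form a fraction of at most $\delta$, and each contributes at most $1$. Since $B\ge D^2\log m$, Lemma~\ref{lem:Weights} also gives
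\[
\max_b\frac1B\sum_{\beta=1}^B\big((\bar V_i^\beta)_b-\langle x_i^\beta,\bar V_i^\beta\rangle\big)\le\frac{\log m}{\delta B}+\frac\delta8\le2\delta .
\]
By Lemma~\ref{lem:Telescope}, we conclude that $L_i(P)\le\lambda+13\delta$ outside $\mathcal B$.

Carry out the $N$ stages one after another, drawing the seeds of each phase at its start. Given everything drawn before a stage, the variable $\exp(gK(L_i(q_i,p)-14j\delta))$ of that stage has expectation at most $1$, by $\mathcal P(j,K)$. Hence the product of these variables has expectation at most $1$. With $F:=gNK$, this reads $\EE\exp(F(\lambda-14j\delta))\le1$. Finally, we always have $L_i(P)\le D$, and $F=2Dg^4k$ satisfies $F\ge2BD$ and $\Lambda\ge2DF$. Therefore
\[
\EE\exp\big(F(L_i(P)-14(j+1)\delta)\big)\le e^{-F\delta}+3BDe^{DF-\Lambda}\le e^{-1}+3BDe^{-4BD}\le1 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Width}
For all integers $D\ge2$ and $g\ge\max\{D,\log m\}$, every game has a $(16/D)$-correlated equilibrium of width at most
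\[
D\Big(\frac{\log n}g+g^{70D}\Big).
\]
\end{theorem}
\begin{proof}
Let $K_0:=\lceil(\log n)/(gN^D)\rceil$ and $K:=N^DK_0$. Then $gK\ge\log n$. Since $N\le g^{70}$, we also have $K\le(\log n)/g+g^{70D}$. Starting from $\mathcal P(0,K_0)$, Proposition~\ref{prop:Step} yields $\mathcal P(D,K)$.

Define a $D$-layered game by letting $u_i(b,a)$ be the expected payoff of $b$ when every other player independently follows a uniformly random layer of $a$. By $\mathcal P(D,K)$, some $p\in\Delta(A^D)$ of width at most $K$ satisfies $\sum_i\exp(gK(L_i(p)-14))\le n$. Hence $L_i(p)\le15$ for all $i$.

Draw $a$ from $p$, and let all players independently follow a uniformly random layer. The resulting distribution on $A$ has width at most $DK$. The gain of player $i$ from a map $\phi$ is
\[
\frac1D\sum_{h=1}^D\sum_ap(a)\big(u_i(\phi(a_i^h),a)-u_i(a_i^h,a)\big)\le\frac{L_i(p)+1}D\le\frac{16}D .\qedhere
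\]
\end{proof}

For the lower bound, we use the game of \cite[Theorem 4]{AB} with a smaller set of players, which the next lemma provides.

\begin{lemma}\label{lem:Signs}
For all integers $t,w\ge1$, there is a set $\mathcal F\subseteq\{\pm1\}^{tw}$ of size at most $t2^w11^t$ such that $\max_{f\in\mathcal F}\langle f,c\rangle\ge\|c\|_1/(2\sqrt w)$ for all $c\in\RR^{tw}$.
\end{lemma}
\begin{proof}
Cut $c$ into $t$ pieces $c^1,\dots,c^t\in\RR^w$. For a uniform $\tau\in\{\pm1\}^w$, the variable $\langle\tau,c^l\rangle$ is symmetric, with second moment $\|c^l\|_2^2$ and fourth moment at most $3\|c^l\|_2^4$. By the Paley--Zygmund inequality, it is at least $\|c^l\|_2/2\ge\|c^l\|_1/(2\sqrt w)$ with probability at least $3/32>1/11$. So it suffices that $\mathcal F$ meets every product of $t$ subsets of $\{\pm1\}^w$ of density at least $1/11$ each. There are at most $2^{t2^w}$ such products. A sequence of $t2^w11^t$ independent uniform sign vectors misses a given one with probability at most $e^{-t2^w}$.
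\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
For the upper bound, take $D:=\lceil32/\varepsilon\rceil$ and $g:=D\lceil\log m\rceil$. Theorem~\ref{thm:Width} gives an $(\varepsilon/2)$-correlated equilibrium whose width $K$ satisfies $K\log m\le\log n+g^{70D+1}$. By Lemma~\ref{lem:Sampling},
\[
\sigma(n,m,\varepsilon)\le\frac{16\log n}{\varepsilon^2}+\frac{8g^{70D+1}}{\varepsilon^2}+1 .
\]
This has the required form, since $g\le66(\log m)/\varepsilon$ and $(\log m)/\varepsilon>2$.

For the lower bound, let $w$ be the largest power of two smaller than $1/(16\varepsilon^2)$, and let $t$ be the largest power of two with $6t\le\log n$. Then $t\ge w$ and $tw\ge\log n/(384\varepsilon^2)$. Let $\Gamma$ be a vector space over $\mathbb F_2$ with $2tw$ elements, and let $\mathcal F$ be as in Lemma~\ref{lem:Signs}. The players are the pairs $(h,f)\in(\Gamma\setminus\{0\})\times\mathcal F$, each with strategies $0$ and $1$. Their number is at most $2t^322^t\le e^{6t}\le n$.

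For each $h\ne0$, choose representatives $v_1,\dots,v_{tw}$ of the pairs $\{v,v+h\}$, and set $f_h(v_l):=f_l$ and $f_h(v_l+h):=-f_l$. The outcome of a profile $a$ is $V:=\sum_{(h,f)}a_{(h,f)}h\in\Gamma$, and player $(h,f)$ receives $(1-f_h(V))/2$. By switching to the other strategy, this player gains $f_h(V)$.

Let $p$ have support of size at most $tw$, and let $\nu$ be the law of $V$ under $p$. The support of $\nu$ covers at most half of $\Gamma$. Averaging over $h\in\Gamma$, we find an $h$ such that $V+h$ lies outside this support with probability at least $1/2$. Then $h\ne0$, and the vector with entries $c_l:=\nu(v_l)-\nu(v_l+h)$ has $\|c\|_1\ge1/2$. So some player $(h,f)$ gains $\langle f,c\rangle\ge1/(4\sqrt w)>\varepsilon$ by always switching. Thus $p$ is not an $\varepsilon$-correlated equilibrium, and Remark~\ref{re:Monotone} finishes the proof.
\end{proof}

The following example shows that Theorem~\ref{thm:Width} needs correlation. It combines Alth\"ofer's obstruction to sparse strategies \cite{Alt} with observing players as in \cite[Proposition 1]{AB}.

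\begin{example}\label{ex:Nash}
Let $m$ be even, and let player $1$ choose $a_1\in[m]$. For each $\Theta\subseteq[m]$ of size $m/2$, there is a committee of $8(m+3)$ further players. A member who votes no receives $3/4$. A member who votes yes receives $1$ if $a_1\in\Theta$, and $0$ otherwise. Let $\Theta^*$ be the first set, in a fixed order, whose committee has a strict majority for yes. If there is none, let it be the first set. Player $1$ receives $0$ if $a_1\in\Theta^*$, and $1$ otherwise.

Suppose that $x$ is a product distribution at which no player can gain more than $1/32$, and that $x_1$ uses at most $m/2$ strategies. Then $x_1(\Theta)=1$ for some $\Theta$, and the members of that committee vote no with probability at most $1/8$. If $x_1(\Theta)\le5/8$, then the members vote yes with probability at most $1/4$. By Hoeffding's inequality, $x_1(\Theta^*)>5/8$ except with probability $2^me^{-m-3}<1/16$. So player $1$ receives at most $7/16$, whereas the uniform strategy gives $1/2$. This is a contradiction.

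Hence every $(1/32)$-Nash equilibrium has width more than $m/2$, which is of order $\log n$ in this game. On the other hand, fix $D$ and take $g=\lceil(\log n)^{1/(70D+1)}\rceil$. For large $m$, Theorem~\ref{thm:Width} then gives a $(16/D)$-correlated equilibrium of width $O((\log n)^{1-1/(70D+1)})$.\hfill$\Diamond$
\end{example}

\section{Proof of the exact formula}

The lower bound uses zero-sum polymatrix games, in which the marginals of a correlated equilibrium form a Nash equilibrium \cite{CCDP}. We first choose the interaction matrix. Set $r:=m-1$, and divide $nr\times nr$ matrices into $r\times r$ blocks.

\begin{lemma}\label{lem:Matrix}
Let $n\ge4$ and let $nr$ be even. There is an invertible, rational, skew-symmetric matrix $M$ with zero diagonal blocks such that the only block-diagonal matrices $Y$ with $YM=MY^{\mathsf T}$ are the scalar ones.
\end{lemma}
\begin{proof}
Both invertibility and the condition on $Y$ are Zariski-open conditions on the space of skew-symmetric matrices with zero diagonal blocks. So it suffices to satisfy them separately. We specify blocks $M_{ij}$ with $i<j$, and take the unspecified ones to be zero.

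If $n$ is even, pair up the indices and give each pair the block $I$. This matrix is invertible. If $n$ is odd, then $r$ is even. Take $M_{12}=M_{13}=I$ and $M_{23}=J$, where $J$ is invertible and skew-symmetric, and pair up the other indices. A vector in the kernel satisfies $v_2+v_3=0$ and $v_1=Jv_3=Jv_2$, and its other blocks vanish. So it is zero.

The equation for $Y$ reads $Y_iM_{ij}=M_{ij}Y_j^{\mathsf T}$. Take $M_{23}=I$ and $M_{1j}=I$ for all $j>1$. This forces all $Y_i$ to equal one symmetric matrix. Let $M_{24}$ be diagonal with distinct entries, and let $M_{34}$ be the all-ones matrix. A matrix commuting with both is scalar.
\end{proof}

\begin{theorem}\label{thm:Exact}
For all $n,m\ge2$ we have $\sigma(n,m,0)\le nm(m-1)$. Equality holds if $n\ge4$ and $n(m-1)$ is even.
\end{theorem}
\begin{proof}
The correlated equilibria form the nonempty polytope of all $p\in\Delta(A)$ satisfying the $nm(m-1)$ inequalities
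\begin{equation}\label{eq:Incentive}
\sum_{a:\,a_i=b}p(a)\big(u_i(a)-u_i(b',a_{-i})\big)\ge0\qquad(i\in[n],\ b\ne b').
\end{equation}
Write these as $Up\ge0$. If a vertex has support $T$, then $|T|$ is at most one more than the rank of its tight rows of $U$, restricted to $T$. So the upper bound holds if some row is not tight at some vertex. Otherwise, $\mathbf 1^{\mathsf T}Up$ has maximum $0$ on the polytope. By linear programming duality, there is a vector $\lambda\ge0$ such that $(\mathbf 1+\lambda)^{\mathsf T}U\le0$ entrywise. This combination of rows then vanishes on the support of every correlated equilibrium. So the rank is less than $nm(m-1)$ in this case too.

For the lower bound, let $M$ be as in Lemma~\ref{lem:Matrix}. Let $e_1,\dots,e_r$ be the standard basis of $\RR^r$ and let $e_m:=0$. Encode a profile $a$ as $\xi=(e_{a_1},\dots,e_{a_n})\in\RR^{nr}$. Choose $x=(x_1,\dots,x_n)\in\RR^{nr}$ with algebraically independent entries, such that each $x_i$ lies in the interior of the convex hull of $e_1,\dots,e_m$. Set
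\[
G_i:=(M(\xi-x))_i\in\RR^r,\qquad u_i(a):=\xi_i^{\mathsf T}G_i .
\]
The vector $G_i$ does not depend on $a_i$. Rescaling the payoffs into $[0,1]$ does not change the correlated equilibria.

Let $p$ be a correlated equilibrium, and take expectations with respect to $p$. The left side of \eqref{eq:Incentive} equals $(e_b-e_{b'})^{\mathsf T}\EE[\mathbf 1_{a_i=b}G_i]$. By skew-symmetry, $\sum_i(\xi_i-x_i)^{\mathsf T}G_i=0$. The expectation of this sum is a combination of all left sides of \eqref{eq:Incentive} with positive coefficients, so they all vanish. Hence $\EE[\mathbf 1_{a_i=b}G_i]=0$ for all $i$ and $b$. Summing over $b$ gives $M(\EE\xi-x)=0$, and we also have $\EE[\xi_iG_i^{\mathsf T}]=0$. Therefore
\[
\EE\xi=x,\qquad\EE\big[\xi_i(M\xi)_i^{\mathsf T}\big]=x_i(Mx)_i^{\mathsf T}\quad\text{for all }i .
\]
It follows that the $\QQ$-span of the entries of $p$ contains $1$, the $nr$ entries of $x$, and the $nr^2$ entries of the matrices $x_i(Mx)_i^{\mathsf T}$.

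By algebraic independence, a rational linear relation among these numbers is a polynomial identity in $x$. Comparing degrees, it must have the form $x^{\mathsf T}YMx\equiv0$ with $Y$ block-diagonal. This means that $YM=MY^{\mathsf T}$, so $Y$ is scalar. The relations thus form a space of dimension one, and the $\QQ$-span of the entries of $p$ has dimension at least $nr+nr^2=nm(m-1)$. In particular, $p$ has at least this many nonzero entries.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} I.~Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.}, 199, 1994.

\bibitem{AB} I.~Arieli and Y.~Babichenko. Simple approximate equilibria in games with many players. arXiv:1701.07956, 2017.

\bibitem{Aum} R.~J. Aumann. Subjectivity and correlation in randomized strategies. \emph{J. Math. Econom.}, 1:67--96, 1974.

\bibitem{BBP13} Y.~Babichenko, S.~Barman, and R.~Peretz. Small-support approximate correlated equilibria. arXiv:1308.6025, 2013.

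\bibitem{BBP17} Y.~Babichenko, S.~Barman, and R.~Peretz. Empirical distribution of equilibrium play and its testing application. \emph{Math. Oper. Res.}, 42, 2017.

\bibitem{Bal} M.~Balko, J.~Greb\'ik, P.~Hub\'a\v{c}ek, M.~Kouteck\'y, M.~Kripner, V.~Rozho\v{n}, R.~\v{S}\'amal, and A.~Z\'ame\v{c}n\'ik. Bolzano: case studies in LLM-assisted mathematical research. arXiv:2604.16989, 2026.

\bibitem{CCDP} Y.~Cai, O.~Candogan, C.~Daskalakis, and C.~Papadimitriou. Zero-sum polymatrix games: a generalization of minmax. \emph{Math. Oper. Res.}, 41, 2016.

\bibitem{DDFG} Y.~Dagan, C.~Daskalakis, M.~Fishelson, and N.~Golowich. From external to swap regret 2.0: an efficient reduction and oblivious adversary for large action spaces. arXiv:2310.19786, 2023.

\bibitem{DFHPRR} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth. Preserving statistical validity in adaptive data analysis. In \emph{Proc. STOC}, 2015.

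\bibitem{GL} F.~Germano and G.~Lugosi. Existence of sparsely supported correlated equilibria. \emph{Econom. Theory}, 32, 2007.

\bibitem{HR} M.~Hardt and G.~N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. In \emph{Proc. FOCS}, 2010.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{PR} B.~Peng and A.~Rubinstein. Fast swap regret minimization and applications to approximate correlated equilibria. arXiv:2310.19647, 2023.

\bibitem{SJFR} A.~Soleymani, P.~Jaillet, G.~Farina, and A.~Rafiey. Settling the support complexity of correlated equilibria. arXiv:2611.20362, 2026.

\end{thebibliography}
\end{document}
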